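\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Infinite families of points of degree below the genus on $X_0(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

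\begin{document}

\begin{abstract}
An infinite family of points of degree $d$ on a curve comes from a function of degree $d$ or from an abelian variety in $W_d$. We study both sources on $X_0(p)$, for $p$ prime and $d$ below the genus $g$. If $W_d$ contains a translate of $A$, then the quaternionic eigenforms attached to $A$ are constant on $g+1-d$ supersingular points. We deduce that $(g-d)\dim A\ll g^{3/2+\eps}$, where the exponent $3/2$ is optimal. We also show that the $\Q$-gonality of $X_0(N)$ is at most $(2/5+o(1))g$ for a positive proportion of prime levels and for almost all levels $N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, projective, geometrically integral curve of genus $g$ over a number field $K$. Write $W_d(C)\subset\Pic^d(C)$ for the locus of effective divisor classes. By Faltings' theorem on subvarieties of abelian varieties, there are only two ways in which $C$ can have infinitely many points of a given degree.

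\begin{thm}[{see \cite[Theorem 4.2]{BELOV}}]\label{belov}
If $C$ has infinitely many points of degree $d$ over $K$, then either $K(C)$ contains a function of degree $d$, or $W_d(C)$ contains a translate of an abelian variety of positive rank. Conversely, a function of degree $d$ gives infinitely many points of degree $d$.
\end{thm}

\begin{definition}[\cite{KV}]
The \emph{density degree set} $\delta(C/K)$ consists of the degrees in which $C/K$ has infinitely many closed points. The union of the sets $\delta(C/L)$ over all finite extensions $L/K$ is denoted by $\wp(C/K)$. The \emph{gonality} $\gon_KC$ is the least degree of a non-constant function in $K(C)$.
\end{definition}

The levels $N$ with $d\in\delta(X_0(N)/\Q)$ were found by Bars \cite{Bars} for $d=2$, by Jeon \cite{Jeon} for $d=3$, and by Hwang--Jeon \cite{HJ} and Derickx--Orli\'c \cite{DO} for $d=4$. Derickx, Hwang, Jeon and Orli\'c \cite{DHJO} proved that $\min\delta(X_0(N)/\Q)=5$ only for $N=109$. Functions of small degree on $X_0(N)$ are studied in \cite{NO,Orlic}, and maps to elliptic curves in \cite{DJKO}. Behind these classifications is a question about all degrees, which van Hoeij \cite{vH} asked for $X_1(N)$: when does a modular curve have only finitely many points of degree below its gonality?

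The difficulty is that an abelian variety in $W_d$ need not come from a map to another curve. Frey's inequality \cite{Frey}, combined with Abramovich's gonality bound \cite{Abr}, excludes such varieties for $d$ up to about $g/17$. The results of Kadets and Vogt \cite{KV} need $g$ to be quadratic in $d$. A search modulo a prime of good reduction, as in \cite{DvH,DHJO}, handles individual cases, at a cost that is exponential in $d$. In the whole range $d<g$ there is the following bound.

\begin{thm}[{Debarre, Fahlaoui \cite[Proposition 3.6]{DF}}]\label{DFthm}
If $d<g$ and $W_d(C)$ contains a translate of an abelian variety $A$, then $\dim A\le d/2$.
\end{thm}

In this paper we use the prime of \emph{bad} reduction. Let $p$ be a prime such that $X_0(p)$ has genus $g\ge1$, and let $\Sigma$ be the set of the $g+1$ supersingular $j$-invariants in characteristic $p$. Every newform $f\in S_2(\Gamma_0(p))$ corresponds to an eigenvector $v_f\colon\Sigma\to\R$ of the Brandt matrices. Every abelian subvariety $A\subset J_0(p)_\C$ corresponds to a set $\mathcal F(A)$ of $\dim A$ newforms.

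\begin{thm}\label{levelthm}
Let $d<g$, and suppose that $W_d(X_0(p))_\C$ contains a translate of $A$. Then there is a set of $g+1-d$ points of $\Sigma$ on which $v_f$ is constant for every $f\in\mathcal F(A)$.
\end{thm}

This turns the exclusion of abelian varieties into linear algebra, for all degrees and all number fields at once. Our main result is the following consequence. Put $\mathcal L_p=\max(1,\max_fL(f,1))$, where $f$ runs over the newforms in $S_2(\Gamma_0(p))$.

\begin{thm}\label{mainthm}
Let $d<g$, and suppose that $W_d(X_0(p))_\C$ contains a translate of $A$. Then, for every $\eps>0$,
\[
\dim A\ll_\eps\frac{g^{3/2+\eps}}{g-d}
\qquad\text{and}\qquad
\dim A\ll_\eps \mathcal L_p^2\,\frac{g^{2+\eps}}{(g-d)^2}.
\]
The exponent $3/2$ cannot be lowered.
\end{thm}

For $d\le(1-\eta)g$ with $\eta>0$ fixed, this replaces the bound $d/2$ of Theorem \ref{DFthm} by $O(g^{1/2+\eps})$. The Lindel\"of hypothesis $\mathcal L_p\ll p^\eps$ improves it to $O(g^\eps)$. The theorem also locates the degree at which large abelian varieties first appear. They all have dimension $o(g)$ as long as $g-d\ge g^{1/2+\eta}$, whereas the Jacobian of $X_0^+(p)$, of dimension about $g/2$, appears when $g-d=g^{1/2+o(1)}$.

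We now turn to functions. Let $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$, so that $X_0(N)$ has genus $g\sim\psi(N)/12$. The general upper bounds are $\gon_\Q X_0(N)\le g$ for $g\ge2$, and the Brill--Noether bound $\gon_\C X_0(N)\le(g+3)/2$. For most levels, even the $\Q$-gonality is well below the second of these.

\begin{thm}\label{gonthm}
If $N$ has a divisor greater than $11$ that is congruent to $11$ or $59$ modulo $60$, then
\[\min\delta(X_0(N)/\Q)\le\gon_\Q X_0(N)\le\psi(N)/30 .\]
This applies to one eighth of all primes, and to a set of levels $N$ of density $1$.
\end{thm}

For odd $N$, Ogg's point count \cite{Ogg} gives $\gon_\Q X_0(N)\ge\psi(N)/60$, so the bound is within a factor $2$ of the truth. The functions used in the proof are classical. They occur in Ramanujan's identities for the Rogers--Ramanujan functions, and their modular properties are studied in \cite{Bia,BS}. We have not found the resulting gonality bound in the literature.

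Let $\nu(p)$ be the largest number of points of $\Sigma$ at which some $v_f$ takes one and the same value. The results above give a criterion for the question we started with.

\begin{cor}\label{deltacor}
Let $K$ be any number field.
\begin{enumerate}[(1)]
\item If $d\le g-\nu(p)$, then $d\in\delta(X_0(p)/K)$ if and only if $X_0(p)$ has a function of degree $d$ over $K$.
\item If $\nu(p)\le g/2$, then $\min\wp(X_0(p)/K)=\gon_\C X_0(p)$.
\item If $p>11$, $p\equiv11,59\pmod{60}$ and $\nu(p)\le3g/5$, then $\min\delta(X_0(p)/K)=\gon_KX_0(p)$.
\end{enumerate}
Only newforms whose coefficient field has degree $O_\eps(p^{1/2+\eps})$ can violate the conditions on $\nu(p)$ in (2) and (3).
\end{cor}

\begin{remark}
We do not prove that these conditions hold for all large $p$. So the equality of the minimum density degree and the gonality for all large $p$ remains open; see Section \ref{open}.
\end{remark}

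The paper is organized as follows.
\begin{itemize}
\item Section \ref{prelim} collects the known results that we use.
\item Section \ref{tropsec} proves Theorem \ref{levelthm} by specializing divisors to the dual graph of $X_0(p)_{\F_p}$. For linear systems this specialization is due to Baker \cite{Baker}, and tropicalizations of abelian subvarieties appear in the work of Gubler \cite{Gubler}.
\item Section \ref{dimsec} proves Theorem \ref{mainthm} by means of a large sieve inequality for the functions $v_f^2$. The use of forms of weight $3/2$ for such sums follows Nelson's work on quantum variance \cite{Nelson}; see also \cite{KNS}.
\item Section \ref{gonsec} proves Theorem \ref{gonthm}.
\item Section \ref{deltasec} proves Corollary \ref{deltacor} and describes what is left open.
\end{itemize}

\section{Preliminaries}\label{prelim}

Implied constants depend at most on $\eps$, whose value may change from line to line. We write $z=\xi+iy\in\HH$, $q=e^{2\pi iz}$ and $d\mu=d\xi\,dy/y^2$. The divisor function is denoted by $\tau$. For a cusp form $F$ of weight $k$ on $\Gamma_0(M)$ we put
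\[\|F\|^2=\int_{\Gamma_0(M)\backslash\HH}y^k|F|^2\,d\mu,\]
without dividing by the volume.

For $x\in\Sigma$, let $E_x$ be the corresponding elliptic curve over $\overline\F_p$. The ring $R_x=\End E_x$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$. Each isomorphism class of maximal orders occurs for at most two points $x$. Put $w_x=\#R_x^\times/2\in\{1,2,3\}$, and give $\R^\Sigma$ the inner product
\[\langle u,v\rangle=\sum_{x\in\Sigma}\frac{u(x)v(x)}{w_x}.\]
The mass formula says that $\langle1,1\rangle=(p-1)/12$. The Brandt operators
\[(T_mv)(x)=\sum_{x'\in\Sigma}\frac{\#\{\alpha\in\Hom(E_x,E_{x'}):\deg\alpha=m\}}{2w_{x'}}\,v(x')\]
are self-adjoint.

\begin{thm}[{Eichler; see \cite[\S\S1--5]{Gross}}]\label{eichler}
The orthogonal complement of the constants in $\R^\Sigma$ has an orthonormal basis $(v_f)$, indexed by the newforms $f=\sum a_m(f)q^m$ in $S_2(\Gamma_0(p))$, such that $T_mv_f=a_m(f)v_f$ for all $m\ge1$.
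\end{thm}

\begin{thm}[Ribet \cite{Rib75}]\label{ribet}
The algebra $\End(J_0(p)_\C)\otimes\Q$ is generated by the Hecke operators $T_\ell$ for primes $\ell\ne p$.
\end{thm}

Hence every abelian subvariety $A\subset J_0(p)_\C$ is the image of an integer polynomial $t$ in the $T_\ell$. The set $\mathcal F(A)$ consists of the newforms that are not killed by $t$.

We use three standard estimates for a newform $f\in S_2(\Gamma_0(p))$:
\begin{equation}\label{standard}
|a_m(f)|=|a_{pm}(f)|\le\tau(m)\sqrt m,\qquad \|f\|^2\gg p^{1-\eps},\qquad L(f,1)\ll p^{1/4+\eps}.
\end{equation}
These are the Weil bound, the bound of Hoffstein and Lockhart \cite{HL}, and the convexity bound; see \cite[Chapter 5]{IK}.

Let $L_x=\{\beta\in\Z+2R_x:\Tr\beta=0\}$. If $u\in\R^\Sigma$ is orthogonal to the constants, then
\[h_u=\sum_{x\in\Sigma}\frac{u(x)}{2w_x}\sum_{\beta\in L_x}q^{\Nm\beta}\]
is a cusp form of weight $3/2$ on $\Gamma_0(4p)$, lying in Kohnen's plus space \cite[\S12]{Gross}. The next statement follows from a known case of the Rallis inner product formula.

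\begin{prop}\label{rallis}
We have $\|h_u\|^2\ll\mathcal L_p\|u\|^2$.
\end{prop}

\begin{proof}
The form $h=h_{v_f}=\sum c(D)q^D$ has eigenvalue $a_\ell(f)$ under $T(\ell^2)$ for $\ell\nmid2p$ \cite[\S12]{Gross}. These forms are therefore pairwise orthogonal, and it suffices to treat $u=v_f$. If $L(f,1)=0$, then $h=0$ \cite{Gross,BSP}.

Otherwise, by \cite{FH} there is a fundamental discriminant $-D<-4$ with $\chi_{-D}(p)=-1$ and $L(f\otimes\chi_{-D},1)\neq0$. The formulas of Gross \cite[Proposition 13.5]{Gross} and Kohnen \cite[Corollary 1]{Kohnen} read
\[
c(D)^2=\kappa_1L(f,1)\frac{\sqrt D\,L(f\otimes\chi_{-D},1)}{\|f\|^2},\qquad
c(D)^2=\kappa_2\|h\|^2\frac{\sqrt D\,L(f\otimes\chi_{-D},1)}{\|f\|^2},
\]
with absolute constants $\kappa_1,\kappa_2>0$. Thus $\|h\|^2=(\kappa_1/\kappa_2)L(f,1)$.
\end{proof}

\section{Translates of abelian varieties and the dual graph}\label{tropsec}

Let $X$ be a curve over $\C_p$ with Jacobian $J$, and let $\Gamma$ be the metrized dual graph of a semistable model. After orienting the edges, $H^1(\Gamma,\R)$ is the space of real functions on the edges modulo coboundaries. The edge lengths embed $H_1(\Gamma,\Z)$ as a lattice $\Lambda\subset H^1(\Gamma,\Q)$. The ring $\End J$ acts on $H^1(\Gamma,\Z)$, which is the cocharacter group of the toric part of the reduction of $J$.

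Raynaud's uniformization of $J$ gives a surjective homomorphism
\[\trop\colon J(\C_p)\longrightarrow H^1(\Gamma,\Q)/\Lambda.\]
It commutes with $\End J$, because endomorphisms lift to the uniformization. Let $r\colon X(\C_p)\to\Gamma$ be the retraction to the skeleton.

\begin{thm}[{Baker, Rabinoff \cite[Theorem 1.3]{BR}}]\label{BRthm}
For $P,Q\in X(\C_p)$, choose a path in $\Gamma$ from $r(Q)$ to $r(P)$. Then $\trop[P-Q]$ is represented by the function that assigns to each edge the signed distance travelled along it.
\end{thm}

For $X=X_0(p)$, the graph $\Gamma$ has two vertices $o=r(\infty)$ and $o'$. They are joined by one edge, of length $w_x$, for each $x\in\Sigma$ \cite{DR}. We orient all edges from $o$ to $o'$, so that
\[H^1(\Gamma,\R)=\R^\Sigma/\{\text{constants}\}.\]
For $\ell\ne p$, the Hecke operator $T_\ell\in\End J$ acts on this space as the Brandt operator $T_\ell$ \cite[\S3]{Rib90}.

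\begin{proof}[Proof of Theorem \ref{levelthm}]
Fix an isomorphism $\C\cong\C_p$. For $I\subset\Sigma$, let $V_I\subset H^1(\Gamma,\R)$ be the image of the functions supported on $I$. Put
\[Z=\bigcup_{\#I=d}\ \bigcup_{\lambda\in\Lambda}(\lambda+V_I).\]
Each $V_I$ is a rational subspace, so $Z$ is closed.

Every point of $\Gamma$ can be reached from $o$ along a single edge. By Theorem \ref{BRthm}, we therefore have $\trop[D-d\infty]\in Z/\Lambda$ for every effective divisor $D$ of degree $d$.

Write $A=tJ$ as after Theorem \ref{ribet}. The space $V=tH^1(\Gamma,\R)$ is spanned by the $v_f$ with $f\in\mathcal F(A)$. Since $\trop$ is surjective and commutes with $t$, the group $\trop A(\C_p)$ is the image of $tH^1(\Gamma,\Q)$, which is dense in $V$. As a translate of $A$ lies in $W_d$ and $Z$ is closed, we get $c+V\subset Z$ for some $c$.

A real affine space is not a countable union of proper affine subspaces. Hence $c+V\subset\lambda+V_I$ for a single pair $(\lambda,I)$, and so $V\subset V_I$. This means that each $v_f$ with $f\in\mathcal F(A)$ is constant on $\Sigma\setminus I$, a set of $g+1-d$ points.
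\end{proof}

\begin{remark}\label{plus}
Theorem \ref{levelthm} is sharp. Let $s$ be the number of supersingular $j$-invariants in $\F_p$. The quotient $X_0^+(p)$ has genus $g^+=(g+1-s)/2$, and every class of degree $g^+$ on it is effective. Pulling back, we find a translate of an abelian variety $A$ of dimension $g^+$ in $W_d(X_0(p))$, where $d=2g^+$. The forms $v_f$ with $f\in\mathcal F(A)$ span the functions that change sign under Frobenius. Their common zeros are exactly the $s=g+1-d$ points of $\Sigma\cap\F_p$.
\end{remark}

\section{Dimension bounds for abelian varieties in $W_d$}\label{dimsec}

By Theorem \ref{levelthm}, we have to bound the number of eigenforms that can be constant on a given set. The main step is the following inequality. Throughout this section, $u\in\R^\Sigma$ is orthogonal to the constants.

\begin{thm}\label{sieve}
We have $\displaystyle\sum_f\langle u,v_f^2\rangle^2\ll p^{-1/2+\eps}\|u\|^2$.
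\end{thm}

Compute the trace of $v\mapsto u\cdot T_mv$ in the standard basis of $\R^\Sigma$ and in the eigenbasis of Theorem \ref{eichler}. The constant eigenvector contributes nothing, and we obtain
\begin{equation}\label{theta}
\Theta_u:=\sum_{x\in\Sigma}\frac{u(x)}{2w_x}\sum_{\alpha\in R_x}q^{\Nm\alpha}=\sum_f\langle u,v_f^2\rangle\,f .
\end{equation}
So we need to bound $\|\Theta_u\|$. We split $\Gamma_0(p)\backslash\HH$ according to the size of
\[\hgt(z)=\max_{\gamma\in\SL_2(\Z)}\operatorname{Im}\gamma z.\]
Integrals below are over the indicated parts of $\Gamma_0(p)\backslash\HH$.

\subsection{Away from the cusps}

\begin{lem}\label{bulk}
For $Y\ge1$ we have $\displaystyle\int_{\hgt\le Y}y^2|\Theta_u|^2\,d\mu\ll Y^{1/2}\mathcal L_p\|u\|^2$.
\end{lem}

\begin{proof}
The map $\alpha\mapsto(\Tr\alpha,\,2\alpha-\Tr\alpha)$ is a bijection from $R_x$ onto the set of pairs $(n,\beta)\in\Z\times L_x$ with $4\mid n^2+\Nm\beta$, and $4\Nm\alpha=n^2+\Nm\beta$. With $\theta=\sum_{n\in\Z}q^{n^2}$ and $z_j=(z+j)/4$, this gives
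\[\Theta_u(z)=\frac14\sum_{j=0}^3\theta(z_j)h_u(z_j).\]
The function $y^{1/4}|\theta(z)|$ is $\Gamma_0(4)$-invariant and $\theta$ is holomorphic at the cusps, so $y^{1/4}|\theta(z)|\ll\hgt(z)^{1/4}$. Also $\hgt(z_j)\le4\hgt(z)$. Writing $\Phi(z)=y^{3/2}|h_u(z)|^2$, we get
\[y^2|\Theta_u(z)|^2\ll\hgt(z)^{1/2}\sum_{j=0}^3\Phi(z_j).\]

The function $z\mapsto\Phi(z_j)$ is invariant under a conjugate of $\Gamma_0(4p)$. This conjugate contains $\Gamma_0(p)\cap\Gamma(16)$ with bounded index. Hence the integral of $\Phi(z_j)$ over a fundamental domain for $\Gamma_0(p)$ is $O(\|h_u\|^2)$, and Proposition \ref{rallis} finishes the proof.
\end{proof}

\subsection{Near the cusps}

Let $F=\sum b_mq^m\in S_2(\Gamma_0(p))$. The Atkin--Lehner involution multiplies a newform $f$ by $-a_p(f)$, so it sends $F$ to $-\sum b_{pm}q^m$. For $Y\ge1$, the region $\hgt>Y$ consists of the strip $0\le\xi<1$, $y>Y$, and the image of the strip $0\le\xi<1$, $y>Y/p$ under this involution. Therefore
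\begin{equation}\label{cusp}
\int_{\hgt>Y}y^2|F|^2\,d\mu=\sum_{m\ge1}\frac{|b_m|^2e^{-4\pi mY}+|b_{pm}|^2e^{-4\pi mY/p}}{4\pi m}.
\end{equation}

For $F=\Theta_u$ we have $b_{pm}=\frac12\langle u,r_m\rangle$, where
\[r_m(x)=\#\{\alpha\in R_x:\Nm\alpha=pm\}.\]
An element of $R_x$ whose norm is divisible by $p$ lies in the two-sided prime ideal above $p$, so its trace is also divisible by $p$. If $m<p/4$, then the elements counted by $r_m$ satisfy $|\Tr\alpha|<p$, and hence have trace zero.

\begin{lem}\label{orders}
Let $m,m'<p/4$, and let $t$ be an integer with $t^2<4mm'$. The number of triples $(x,\alpha,\beta)$ with $x\in\Sigma$, $\alpha,\beta\in R_x$ and
\[\Nm\alpha=pm,\qquad\Nm\beta=pm',\qquad\Tr(\alpha\bar\beta)=pt\]
is $O(p^\eps\gcd(m,m')^{1/2})$.
\end{lem}

\begin{proof}
For any such triple, $1,\alpha,\beta,\alpha\beta$ is a basis of an order $O$. Its multiplication table depends only on $(m,m',t)$, and its reduced discriminant is $\Delta=p^2(4mm'-t^2)$. A triple thus gives an isomorphism $O\otimes\Q\cong R_x\otimes\Q$, and hence a maximal order of $O\otimes\Q$ containing $O$. A given maximal order is isomorphic to $R_x$ for at most two $x$, and its automorphism group is a finite subgroup of $\SL_3(\Z)$. So it arises from $O(1)$ triples, and it suffices to count the maximal orders containing $O$.

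This is a local problem. At $p$ there is only one maximal order. At a prime $\ell\ne p$, the maximal orders containing $O\otimes\Z_\ell$ form a subtree $\mathcal T$ of the Bruhat--Tits tree. Two vertices at distance $j$ intersect in an order of reduced discriminant $\ell^j$. Hence a longest path $\mathcal P$ in $\mathcal T$ has at most $\operatorname{ord}_\ell(\Delta)+1$ vertices.

Suppose that a vertex of $\mathcal T$ has distance $e\geq1$ from $\mathcal P$, and let $b$ be the nearest vertex of $\mathcal P$. By maximality, $\mathcal P$ continues for at least $e$ steps on both sides of $b$. So $\alpha$, acting on the lattice $b$ modulo $\ell^e$, preserves three lines that are distinct modulo $\ell$. It is then a scalar modulo $\ell^e$, and $\ell^{2e}$ divides its discriminant $-4pm$. The same holds for $\beta$.

Let $e_\ell$ be the largest integer with $\ell^{2e_\ell}\mid4\gcd(m,m')$. We have shown that $\mathcal T$ lies within distance $e_\ell$ of $\mathcal P$, and that it does not branch at the ends of $\mathcal P$. Each vertex of $\mathcal P$ is therefore the nearest one for at most $1+(\ell-1)(1+\dots+\ell^{e_\ell-1})=\ell^{e_\ell}$ vertices of $\mathcal T$. Multiplying over $\ell$, we find at most $2\tau(\Delta)\gcd(m,m')^{1/2}$ maximal orders.
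\end{proof}

\begin{lem}\label{gram}
For $1\le M<p/4$ we have $\displaystyle\sum_{m\le M}\frac{\langle u,r_m\rangle^2}{m}\ll p^\eps(p^{1/2}+M)\|u\|^2$.
\end{lem}

\begin{proof}
The left side is at most $\|u\|^2$ times the largest eigenvalue of the Gram matrix $(\langle r_m,r_{m'}\rangle/\sqrt{mm'})_{m,m'\le M}$. This matrix is symmetric with non-negative entries, so it suffices to bound its row sums.

The number $\langle r_m,r_{m'}\rangle$ is at most the number of triples $(x,\alpha,\beta)$ with $\Nm\alpha=pm$ and $\Nm\beta=pm'$. For each of them, $\Tr(\alpha\bar\beta)=pt$ with $t\in\Z$ and $t^2\le4mm'$. By Lemma \ref{orders}, the triples with $t^2<4mm'$ contribute to the sum of row $m$ an amount
\[\ll p^\eps\sum_{m'\le M}\gcd(m,m')^{1/2}\le p^\eps\tau(m)M.\]

If $t^2=4mm'$, then $mm'$ is a square and $\beta=\pm\sqrt{m'/m}\,\alpha$. By Eichler's trace formula \cite[\S1]{Gross}, the sum $\sum_xr_m(x)$ is bounded by a constant times the Hurwitz class number of discriminant $-4pm$, and so it is $O((pm)^{1/2+\eps})$. These triples contribute
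\[\ll p^{1/2+\eps}\sum_{\substack{m'\le M\\ mm'\text{ a square}}}\frac1{\sqrt{m'}}\ll p^{1/2+\eps}\log p.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sieve}]
We may assume that $\eps$ is small and $p$ is large. Take $Y=p^{1/2}$. By Lemma \ref{bulk} and the convexity bound, the region $\hgt\le Y$ contributes $O(p^{1/2+\eps}\|u\|^2)$ to $\|\Theta_u\|^2$.

On the remaining region we use \eqref{cusp}. Since $|\langle u,v_f^2\rangle|\le\max|u|\le\sqrt3\|u\|$, the coefficients of $\Theta_u$ satisfy $|b_m|,|b_{pm}|\ll pm\|u\|$. The exponential factors therefore make all terms with $b_m$ negligible, as well as the terms with $b_{pm}$ and $m>p^{1/2+\eps}$. By Lemma \ref{gram}, the other terms contribute $O(p^{1/2+\eps}\|u\|^2)$. Hence
\[\sum_f\langle u,v_f^2\rangle^2\|f\|^2=\|\Theta_u\|^2\ll p^{1/2+\eps}\|u\|^2,\]
and the theorem follows from $\|f\|^2\gg p^{1-\eps}$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

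\begin{prop}\label{levelsets}
Let $\mathcal F$ be a set of $a\geq1$ newforms. Let $S\subset\Sigma$ be a non-empty set on which $v_f$ is constant for each $f\in\mathcal F$. Then
\[a\cdot\#S\ll p^{3/2+\eps}\qquad\text{and}\qquad a\cdot(\#S)^2\ll\mathcal L_p^2\,p^{2+\eps}.\]
\end{prop}

\begin{proof}
Put $\sigma=\langle1_S,1\rangle/\langle1,1\rangle$, so that $\sigma\asymp\#S/p$. We have to show that $a\sigma\ll p^{1/2+\eps}$ and $a\sigma^2\ll\mathcal L_p^2p^\eps$. Both are clear if $a\sigma<2$, so assume that $a\sigma\ge2$.

Take $u=1_S-\sigma$, which is orthogonal to the constants and has $\|u\|^2\ll\sigma p$. For $f\in\mathcal F$ we have $\langle1_S,v_f^2\rangle=\langle1_S,v_f\rangle^2/\|1_S\|^2$, because $v_f$ is constant on $S$. By Bessel's inequality these numbers have sum at most $1$. Therefore
\begin{equation}\label{lower}
\Bigl|\sum_{f\in\mathcal F}\langle u,v_f^2\rangle\Bigr|\ge a\sigma-1\ge\frac{a\sigma}2.
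\end{equation}
The Cauchy--Schwarz inequality and Theorem \ref{sieve} now give $a^2\sigma^2\ll a\sigma p^{1/2+\eps}$. This is the first bound.

For the second, put $F=\sum_{f\in\mathcal F}f/\|f\|^2$. By \eqref{theta}, the sum in \eqref{lower} is the Petersson product of $\Theta_u$ and $F$. From \eqref{standard} and \eqref{cusp} we get $\|F\|^2\ll ap^{-1+\eps}$ and, for $Y\ge1$,
\[\int_{\hgt>Y}y^2|F|^2\,d\mu\ll a^2p^{-2+\eps}\sum_{m\ge1}\tau(m)^2e^{-4\pi mY/p}\ll\frac{a^2p^{-1+\eps}}{Y}.\]
Apply the Cauchy--Schwarz inequality and Lemma \ref{bulk} on the region $\hgt\le a$, and on each of the regions $2^ja<\hgt\le2^{j+1}a$ for $j\ge0$. This yields
\[a\sigma\ll\mathcal L_p^{1/2}\|u\|\,p^{-1/2+\eps}\Bigl(a^{3/4}+\sum_{j\ge0}a\,(2^ja)^{-1/4}\Bigr)\ll\mathcal L_p^{1/2}\sigma^{1/2}a^{3/4}p^\eps.\]
Taking fourth powers gives $a\sigma^2\ll\mathcal L_p^2p^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
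Apply Proposition \ref{levelsets} to $\mathcal F(A)$ and the set given by Theorem \ref{levelthm}. Since $g\asymp p$, both inequalities follow.

In Remark \ref{plus}, the number $s$ lies between two constant multiples of the class number of $\Q(\sqrt{-p})$. Hence $s=p^{1/2+o(1)}$ by Siegel's theorem. That example therefore has $(g-d)\dim A=(s-1)g^+=g^{3/2+o(1)}$.
\end{proof}

\section{Finding functions of small degree}\label{gonsec}

Consider the Rogers--Ramanujan functions
\[G(z)=q^{-1/60}\prod_{n\equiv\pm1\ (5)}(1-q^n)^{-1},\qquad H(z)=q^{11/60}\prod_{n\equiv\pm2\ (5)}(1-q^n)^{-1},\]
where $n\geq1$, and the column vector $\mathbf r=(G,H)^t$. We use two classical facts \cite{Rogers,Bia}.

First, $G$ and $H$ are modular functions for $\Gamma(60)$. We have $\mathbf r(\gamma z)=\rho(\gamma)\mathbf r(z)$ for $\gamma\in\SL_2(\Z)$, where $\rho$ is the unitary representation of $\SL_2(\Z/60\Z)$ with
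\[
\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}e^{-\pi i/30}&0\\0&e^{11\pi i/30}\end{pmatrix},\qquad
\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\frac2{\sqrt5}\begin{pmatrix}\sin\frac{2\pi}5&\sin\frac\pi5\\[2pt]\sin\frac\pi5&-\sin\frac{2\pi}5\end{pmatrix}.
\]
Second, we have Ramanujan's identity
\begin{equation}\label{ram}
H(z)G(11z)-G(z)H(11z)=1.
\end{equation}

Define
\[
U_N(z)=\begin{cases}G(z)G(Nz)+H(z)H(Nz)&\text{if }N\equiv59\pmod{60},\\ H(z)G(Nz)-G(z)H(Nz)&\text{if }N\equiv11\pmod{60}.\end{cases}
\]

\begin{prop}\label{Uprop}
If $N>11$ and $N\equiv11,59\pmod{60}$, then $U_N$ is a non-constant element of $\Q(X_0(N))$ of degree at most $\psi(N)/30$.
\end{prop}

\begin{proof}
Write $U_N(z)=\mathbf r(z)^tB\,\mathbf r(Nz)$, where the matrix $B$ depends only on $N$ modulo $60$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$ we have $N\cdot\gamma z=\gamma_N(Nz)$, where $\gamma_N=\left(\begin{smallmatrix}a&Nb\\c/N&d\end{smallmatrix}\right)$. The same formula defines an automorphism $\gamma\mapsto\gamma_N$ of $\SL_2(\Z/60\Z)$. Hence $U_N$ is $\Gamma_0(N)$-invariant provided that
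\begin{equation}\label{inv}
\rho(\gamma)^tB\rho(\gamma_N)=B\qquad\text{for all }\gamma\in\SL_2(\Z/60\Z).
\end{equation}
This condition depends only on $N$ modulo $60$, and it can be checked on generators.

Suppose that $N\equiv-1$. For both generators $\gamma$ displayed above, $\gamma_N=\gamma^{-1}$ and $\rho(\gamma)$ is symmetric. As $B$ is the identity matrix, \eqref{inv} holds.

Suppose that $N\equiv11$. To check \eqref{inv} we may take $N=11$. The four products of an entry of $\mathbf r(z)$ with an entry of $\mathbf r(11z)$ have distinct orders at $\infty$, so they are linearly independent. By \eqref{ram}, the function $U_{11}$ is $\Gamma_0(11)$-invariant. Since $\Gamma_0(11)$ surjects onto $\SL_2(\Z/60\Z)$, we again obtain \eqref{inv}.

Because $\rho$ is unitary, $|\mathbf r(z)|$ is $\SL_2(\Z)$-invariant. Its growth at $\infty$ shows that $|\mathbf r(z)|\ll(1+|j(z)|)^{1/60}$. Thus
\[|U_N(z)|^{60}\ll(1+|j(z)|)(1+|j(Nz)|).\]
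So $U_N$ is meromorphic on $X_0(N)$, and $60$ times its polar divisor is at most the sum of the polar divisors of $j(z)$ and $j(Nz)$. Both of these have degree $\psi(N)$, which gives $\deg U_N\le\psi(N)/30$.

Finally, the $q$-expansion of $U_N$ has integer coefficients, so $U_N$ is defined over $\Q$. It begins with $q^{-(N+1)/60}$ or $q^{-(N-11)/60}$, so $U_N$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gonthm}]
Let $M$ be a divisor of $N$ as in the statement. Pull $U_M$ back along the map $X_0(N)\to X_0(M)$, which has degree $\psi(N)/\psi(M)$. This gives a function of degree at most $\psi(N)/30$ over $\Q$, and Theorem \ref{belov} gives the first inequality.

The residues $11$ and $59$ are two of the sixteen units modulo $60$. The sum of the reciprocals of the primes in these classes diverges, so the integers with no such prime factor greater than $11$ have density $0$.
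\end{proof}

\section{Density degrees of $X_0(p)$}\label{deltasec}

\begin{proof}[Proof of Corollary \ref{deltacor}]
If $d\le g-\nu(p)$, then $d<g$ and $g+1-d>\nu(p)$. By Theorem \ref{levelthm}, $W_d(X_0(p))$ contains no translate of a non-zero abelian variety. Part (1) now follows from Theorem \ref{belov}.

In (2), any $d<\gon_\C X_0(p)$ satisfies $d\le\lfloor(g+1)/2\rfloor\le g-\nu(p)$, by the Brill--Noether bound. By (1), such a $d$ is not a density degree over any number field. On the other hand, there is a function of degree $\gon_\C X_0(p)$ over some finite extension of $K$.

In (3) we have $g=(p+1)/12$. Theorem \ref{gonthm} gives $\gon_KX_0(p)\le2g/5\le g-\nu(p)$, and we conclude by (1).

For the last assertion, note that $v_f$ is a multiple of a vector with entries in the coefficient field $K_f$. So if $v_f$ is constant on a set $S$, then so are the eigenvectors of all conjugates of $f$. If $\#S>g/2$, Proposition \ref{levelsets} gives $[K_f:\Q]\ll p^{1/2+\eps}$.
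\end{proof}

\subsection{Overview of the open cases}\label{open}
\mbox{}

\textbf{1. Small factors.} For a given $p$, the number $\nu(p)$ can be read off from the Brandt matrices, without equations for $X_0(p)$ or information on Mordell--Weil groups. For varying $p$, Proposition \ref{levelsets} shows that $v_f$ takes each value only $o(p)$ times once $[K_f:\Q]\ge p^{1/2+\eta}$. Under the Lindel\"of hypothesis, $[K_f:\Q]\ge p^{\eta}$ is enough. It says nothing about newforms of bounded degree, such as those of elliptic curves.

We expect that $\nu(p)=o(p)$. By Theorem \ref{levelthm}, this would exclude all non-zero abelian varieties from $W_d(X_0(p))$ for $d\le(1-\eta)g$ and $p$ large. Related conjectures on the zeros of the $v_f$ were made by Martin and Wiebe \cite{MW}.

\textbf{2. Composite levels.} If $p$ divides $N$ exactly, the dual graph of $X_0(N)$ at $p$ again has two vertices. The argument of Section \ref{tropsec} then applies to the toric part of the reduction of $A$. It gives no information when $A$ has potentially good reduction everywhere.

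\textbf{3. The gonality.} Theorem \ref{gonthm} and Ogg's bound show that
\[\frac1{60}\le\liminf_{p\to\infty}\frac{\gon_\Q X_0(p)}{p}\le\frac1{30}.\]
We do not know the exact value.

\end{document}
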